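\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal decay for the Gauss-Bonnet-Chern masses]{The optimal decay for the equivalence of the Gauss-Bonnet-Chern masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wu proved that the Gauss-Bonnet-Chern mass, the mass defined by the Lovelock tensor and the mass defined by Chern's form $\Phi_k$ agree if the decay order exceeds $\tau_k=\frac{n-2k}{k+1}$ and $L_k$ is integrable. We prove the equivalence for decay $o(r^{-\tau_k})$ without any integrability assumption, and show that for every $n>2k$ it fails for decay $O(r^{-\tau_k})$, even when $L_k\equiv0$. More generally, for each pair of masses we find the exact range of decay orders of the metric and of the curvature in which they agree, including all borderline cases.
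\end{abstract}

\maketitle

\section{Introduction}

The mass of an asymptotically flat manifold is a limit of integrals over large spheres. Whether two formulas for it agree depends on how fast the metric becomes Euclidean. Let $(M^n,g)$ be smooth and complete, with a chart at infinity $x:M\setminus K\to\R^n\setminus B_R$, where $K$ is compact. Put $r=|x|$, $\sigma_{ij}=g_{ij}-\delta_{ij}$ and $X=x^i\p_i$. The chart is asymptotically flat (AF) of order $\tau>0$ if
\[
|\sigma|+r|\p\sigma|+r^2|\p^2\sigma|=O(r^{-\tau}).
\]
For $\tau>\frac{n-2}2$ and integrable scalar curvature, the ADM mass is a geometric invariant \cite{Bar,Ch1}. An example of Denisov and Solov'ev \cite{DS} shows that this exponent is optimal. The ADM mass is also a flux of the Einstein tensor, see Ashtekar-Hansen \cite{AH}, Chru\'sciel \cite{Ch2}, Miao-Tam \cite{MT} and Herzlich \cite{H}.

Replacing the scalar curvature by the Gauss-Bonnet-Chern curvature $L_k$ leads to three masses of higher order. The first is due to Ge, Wang and Wu \cite{GWW} (see also Li-Nguyen \cite{LN}), and the other two to Wang and Wu \cite{WW}. Throughout, $k\ge1$, $n>2k$ and
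\[
p=n-2k,\qquad \tau_k=\frac p{k+1},\qquad \kappa=\frac{(p-1)!}{2^{k-1}(n-1)!\,\omega_{n-1}},
\]
where $\omega_{n-1}$ is the area of the unit sphere.

\begin{defi}
Let $S_r=\{|x|=r\}$. Let $\nu,dS^g$ and $\nu^\delta,dS^\delta$ be its outer unit normal and area element for $g$ and for $\delta$. Set
\begin{align*}
m_{GBC}(r)&=p\kappa\int_{S_r}P_{(k)}^{ijls}\,\p_sg_{jl}\,\nu_i^\delta\,dS^\delta,\\
m_I^k(r)&=-\kappa\int_{S_r}\E^{(k)}(X,\nu)\,dS^g,\\
m_k^C(r)&=\frac{\kappa}{2(p-1)!}\int_{S_r}r^p\,\nu^*\Phi_k .
\end{align*}
The limits as $r\to\infty$, when they exist, are denoted by $m_{GBC}$, $m_I^k$ and $m_k^C$.
\end{defi}

The tensor $P_{(k)}$, the Lovelock tensor $\E^{(k)}$ and Chern's form $\Phi_k$ are recalled in Section 2. The main theorem of \cite{WW} states that $m_{GBC}=m_I^k=m_k^C$ if $\tau>\tau_k$ and $L_k$ is integrable. The later work of Herzlich \cite{H2} on the center of mass, and of de Sousa and Gir\~ao \cite{dSG} on other vector fields in place of $X$, keeps the condition $\tau>\tau_k$. For $k\ge2$ we know of no earlier result which weakens this condition or shows that it is needed.

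We first compare the three integrals on a single sphere. Write
\[
\ve=|\sigma|+r|\p\sigma| .
\]

\begin{thm}\label{thmA}
Suppose that $\ve\to0$ at infinity. Then, with $C=C(n)$ and for all large $r$,
\begin{align}
|m_{GBC}(r)-m_I^k(r)|&\le\frac Cr\int_{S_r}\ve^2\,|Rm|^{k-1}\,dS^\delta,\label{est1}\\
|m_I^k(r)-m_k^C(r)|&\le Cr\int_{S_r}\ve\,|Rm|^{k}\,dS^\delta.\label{est2}
\end{align}
In particular, if $\ve=o(r^{-\tau_k})$ and $|Rm|=O(r^{-2-\tau_k})$, then both differences tend to zero. If one of the three masses exists in $[-\infty,\infty]$, then all three exist and
\[
m_{GBC}=m_I^k=m_k^C .
\]
\end{thm}

No integrability of $L_k$ is assumed, and second derivatives enter only through the curvature. If $L_k$ is integrable, the common value is still a geometric invariant (Proposition \ref{inv}). For $k=1$, the first equality is due to Miao and Tam \cite{MT} under decay of two derivatives. Lundgren and Meco \cite{LM} prove an averaged version for rough metrics with $\sigma\in W^{2,2}_{-(n-2)/2}$. Estimate \eqref{est1} for $k=1$ involves no second derivatives at all.

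The estimates give the optimal result, even if the curvature is allowed to decay faster than the chart suggests. For $0<\tau\le\beta$, let $\mathcal A(\tau,\beta)$ be the class of manifolds with an AF chart of order $\tau$ such that $|Rm|=O(r^{-2-\beta})$ and $L_k$ is integrable. The setting of \cite{WW} is $\beta=\tau>\tau_k$.

\begin{thm}\label{thmB}
Let $0<\tau\le\beta$.
\begin{enumerate}[\rm(i)]
\item The equality $m_{GBC}=m_I^k$ holds throughout $\mathcal A(\tau,\beta)$ if and only if
\[
2\tau+(k-1)\beta>n-2k .
\]
The same is true of the equality $m_{GBC}=m_k^C$.
\item The equality $m_I^k=m_k^C$ holds throughout $\mathcal A(\tau,\beta)$ if and only if
\[
\tau+k\beta>n-2k,\qquad\text{or}\qquad k=1\ \text{ and }\ \tau=\beta=\tfrac{n-2}2 .
\]
\end{enumerate}
Under the strict inequalities the masses concerned exist and are finite. Whenever an equality fails, there is a counterexample on $\R^n$ in which both masses exist and are finite.
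\end{thm}

For example, if the curvature decays like that of the Schwarzschild-type solutions, $\beta=\frac{n-2k}k$, then $m_I^k=m_k^C$ for every $\tau>0$. All three masses then agree for $\tau>\frac{n-2k}{2k}$. At the critical order the cases $k=1$ and $k\ge2$ behave differently.

\begin{thm}\label{thmC}
Consider AF charts of order $\tau_k$.
\begin{enumerate}[\rm(i)]
\item If $k=1$ and the scalar curvature is integrable, then $m_I^1$ and $m_1^C$ exist in $(-\infty,+\infty]$, are equal, and do not depend on the chart.
\item If $k\ge2$, there is a complete metric on $\R^n$ with $L_k\equiv0$ such that every pair of real numbers equals $(m_I^k,m_k^C)$ in some chart.
\item For every $k\ge1$ there is a complete metric on $\R^n$ with $L_k\equiv0$ such that $m_I^k=m_k^C=0$ in every chart, while $m_{GBC}$ takes infinitely many values.
\end{enumerate}
\end{thm}

Part (iii) for $k=1$ is the example of \cite{DS}. Masses under weak decay were studied in dimension three by Chru\'sciel \cite{Ch2} and \'O Murchadha \cite{OM}, and the splitting of $\sigma$ used to prove (i) is classical. The point of (i) here is the equality with the Chern mass.

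For metrics with an expansion in powers of $r$, the equivalence can fail only through a resonance, however slow the decay is.

\begin{cor}\label{corD}
Let $\Lambda\subset(0,\infty)$ be finite. Suppose that $\sigma=\sum_{s\in\Lambda}r^{-s}\sigma_s(x/r)+\sigma'$, where the $\sigma_s$ are smooth and $|\sigma'|+r|\p\sigma'|+r^2|\p^2\sigma'|=O(r^{-p})$. If $n-2k$ is not a sum of $k+1$ or more elements of $\Lambda$, repetitions allowed, then any two of the three masses which exist and are finite are equal.
\end{cor}

The proof in \cite{WW} interpolates between $g$ and $\delta$ on an annulus, following \cite{H}. We use instead an exact identity, which is integrated over the sphere itself. For $k=1$, integrations by parts of this kind appear in \cite{Ch2,MT}. The main task is the construction of the counterexamples for $k\ge2$. They need curvature which decays slowly, although $L_k$ is integrable. We obtain them from a family of metrics on which $L_k=0$ is a multilinear equation.

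Section 2 fixes the notation. Theorem \ref{thmA} and Corollary \ref{corD} are proved in Sections 3 and 4, and Theorem \ref{thmC}(i) in Section 5. In Section 6 we construct metrics with $L_k\equiv0$. They are used in Section 7 to finish the proofs of Theorems \ref{thmB} and \ref{thmC}.

\section{The Lovelock curvature and Chern's forms}

Our sign convention makes $R_{ijij}$ a sectional curvature in an orthonormal frame. With the generalized Kronecker delta,
\begin{align*}
L_k&=2^{-k}\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}\,{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},\\
\E^{(k)i}{}_j&=-2^{-k-1}\,\delta^{i\,i_1\cdots i_{2k}}_{j\,j_1\cdots j_{2k}}\,{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},\\
P_{(k)}{}^{ab}{}_{cd}&=2^{-k}\,\delta^{ab\,i_3\cdots i_{2k}}_{cd\,j_3\cdots j_{2k}}\,{R_{i_3i_4}}^{j_3j_4}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}}.
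\end{align*}
We use the second formula also for $k=0$, so that $\E^{(0)}=-\frac12g$. We abbreviate $\E=\E^{(k)}$ and $P=P_{(k)}$. The tensor $\E$ is symmetric and divergence-free \cite{Lo}, and its trace is $-\frac p2L_k$. Hence, for every vector field $Z$,
\begin{equation}\label{poh}
\Div(\E Z)=-\tfrac p2L_k+\E^i{}_j(\nabla_iZ^j-\delta_i^j).
\end{equation}
This formula is the basis of \cite{H}. For $Z=X$ it reads
\begin{equation}\label{pohX}
\Div(\E X)=-\tfrac p2L_k+\tfrac12\E^{ij}X(g_{ij}).
\end{equation}

We shall also need the tensor
\[
T^{iab}_{jcd}=2^{-k-1}\,\delta^{iab\,i_3\cdots i_{2k}}_{jcd\,j_3\cdots j_{2k}}\,{R_{i_3i_4}}^{j_3j_4}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}}.
\]
It is skew in its upper and in its lower indices, and $|T|\le C|Rm|^{k-1}$. The second Bianchi identity gives $\nabla_aT^{iab}_{jcd}=0$. Contracting one pair of indices in a Kronecker delta of order $l+1$ produces the factor $n-l$, so
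\begin{equation}\label{T}
\E^i{}_j=-T^{iab}_{jcd}{R_{ab}}^{cd},\qquad T^{iab}_{icd}=\frac p2P^{ab}{}_{cd},\qquad
T^{iab}_{jab}=-\frac{p(p+1)}2\,\E^{(k-1)i}{}_j .
\end{equation}

Let $\theta=(\theta^A)$ be an oriented orthonormal coframe, viewed as the identity of $TM$, and let $\Omega^{AB}=\frac12{R_{CD}}^{AB}\theta^C\wedge\theta^D$. Let $\Sigma$ be a hypersurface oriented by its normal $\nu$. For a vector field $Z$ along $\Sigma$ and a $TM$-valued one-form $\alpha$ on $\Sigma$, define the $(n-1)$-form
\[
[Z,\alpha]=\delta^{1\cdots n}_{A_1\cdots A_n}\,Z^{A_1}\,\alpha^{A_2}\wedge\cdots\wedge\alpha^{A_p}\wedge\Omega^{A_{p+1}A_{p+2}}\wedge\cdots\wedge\Omega^{A_{n-1}A_n}.
\]
The pull-back of Chern's form \cite{Chern}, with the conventions of \cite{WW}, is $\nu^*\Phi_k=[\nu,\nabla\nu]$. If $\alpha=\theta$, we may contract $p-1$ pairs of indices, and find
\begin{equation}\label{brE}
[Z,\theta]=-2(p-1)!\,\E(Z,\nu)\,dS^g .
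\end{equation}
Consequently
\begin{equation}\label{CI}
m_k^C(r)-m_I^k(r)=\frac{\kappa}{2(p-1)!}\int_{S_r}\big([r\nu,r\nabla\nu]-[X,\theta]\big).
\end{equation}

\section{Equivalence of the GBC mass and $m_I^k$}

Fix a chart, and regard its Christoffel symbols $\Gamma^c_{ab}$ as the components of the tensor $\nabla-\p$. Put ${\Gamma_b}^{cd}=g^{de}\Gamma^c_{be}$ and $U^i=P^{ijls}\p_sg_{jl}$. For a vector field $Z$ let
\[
Q^i(Z)=2\,T^{iab}_{jcd}\Big((\nabla_aZ^j-\delta_a^j)\,{\Gamma_b}^{cd}+Z^j\,\Gamma^c_{ae}{\Gamma_b}^{ed}\Big).
\]

\begin{lem}\label{key}
For every vector field $Z$,
\begin{equation}\label{ident}
-\E^i{}_jZ^j=p\,U^i-Q^i(Z)+\nabla_a\big(2\,T^{iab}_{jcd}Z^j{\Gamma_b}^{cd}\big).
\end{equation}
Hence, on every closed oriented hypersurface $\Sigma$ in the chart,
\begin{equation}\label{defect}
\begin{split}
p\int_\Sigma U^i\nu_i^\delta\,dS^\delta&+\int_\Sigma\E(Z,\nu)\,dS^g\\
&=\int_\Sigma Q^i(Z)\nu_i\,dS^g-p\int_\Sigma\big(\sqrt{\det g}-1\big)U^i\nu_i^\delta\,dS^\delta .
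\end{split}
\end{equation}
\end{lem}

\begin{proof}
Replace the partial derivatives in the coordinate formula for the curvature by covariant ones. This reverses the sign of the quadratic terms:
\[
{R_{ab}}^{cd}=\nabla_a{\Gamma_b}^{cd}-\nabla_b{\Gamma_a}^{cd}-\Gamma^c_{ae}{\Gamma_b}^{ed}+\Gamma^c_{be}{\Gamma_a}^{ed}.
\]
By \eqref{T} and $\nabla_aT^{iab}_{jcd}=0$, we get
\begin{align*}
-\E^i{}_jZ^j&=2\,T^{iab}_{jcd}Z^j\big(\nabla_a{\Gamma_b}^{cd}-\Gamma^c_{ae}{\Gamma_b}^{ed}\big)\\
&=\nabla_a\big(2\,T^{iab}_{jcd}Z^j{\Gamma_b}^{cd}\big)-2\,T^{iab}_{acd}{\Gamma_b}^{cd}-Q^i(Z).
\end{align*}
Using \eqref{T} again, and the skew-symmetry of $P$ in $c,d$,
\[
-2\,T^{iab}_{acd}{\Gamma_b}^{cd}=\tfrac p2P^{ibcd}(\p_bg_{cd}+\p_dg_{bc}-\p_cg_{bd})=p\,U^i .
\]
This proves \eqref{ident}. The last term of \eqref{ident} is the divergence of a tensor which is skew in $i,a$. By Stokes' theorem it has no flux through $\Sigma$. Since $\nu_i\,dS^g=\sqrt{\det g}\,\nu_i^\delta dS^\delta$, formula \eqref{defect} follows.
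\end{proof}

\begin{proof}[Proof of \eqref{est1}]
Take $\Sigma=S_r$ and $Z=X$. The left side of \eqref{defect} is $\kappa^{-1}(m_{GBC}(r)-m_I^k(r))$. Since $\nabla_aX^j-\delta_a^j=\Gamma^j_{ae}x^e$, both integrands on the right are bounded by
\[
C|Rm|^{k-1}\big(r|\p\sigma|^2+|\sigma||\p\sigma|\big)\le Cr^{-1}\ve^2|Rm|^{k-1}.\qedhere
\]
\end{proof}

\section{Equivalence between $m_I^k$ and $m_k^C$}

\begin{proof}[Proof of Theorem \ref{thmA}]
On $S_r$, the components of $\nu-X/r$ and of $r\nabla\nu-\theta$ are smooth functions of $x/r$, $\sigma$ and $r\p\sigma$. They vanish when $\sigma=\p\sigma=0$, so they are bounded by $C\ve$. By multilinearity, the integrand in \eqref{CI} is bounded by $Cr\ve|Rm|^k$. This is \eqref{est2}. (It is the computation of \cite[Lemma 6.2]{WW}, with the error term kept.)

If $\ve=o(r^{-\tau})$ and $|Rm|=O(r^{-2-\beta})$, the right sides of \eqref{est1} and \eqref{est2} are
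\begin{equation}\label{rates}
o\big(r^{\,p-2\tau-(k-1)\beta}\big)\qquad\text{and}\qquad o\big(r^{\,p-\tau-k\beta}\big).
\end{equation}
For $\tau=\beta=\tau_k$ both are $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Consider the integrand in \eqref{CI}, and the integrands on the right of \eqref{defect} for $Z=X$. Each is $r^{1-2k}$ times a smooth function of $x/r$ and $(\sigma,r\p\sigma,r^2\p^2\sigma)$, which vanishes to order $k+1$ when the latter variables are zero. By Taylor's formula, the difference of any two of the three mass integrals is a finite sum $\sum c_sr^{p-s}$ plus $o(1)$. Here $s\le p$ runs over sums of at least $k+1$ elements of $\Lambda$. By hypothesis $s=p$ does not occur. If the difference has a finite limit, all $c_s$ therefore vanish, and the limit is zero.
\end{proof}

We next record existence and invariance.

\begin{prop}\label{inv}
Suppose that $L_k$ is integrable.
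\begin{enumerate}[\rm(i)]
\item If $\ve\to0$ and $\ve|Rm|^k$ is integrable on the end, then $m_I^k$ exists and is finite.
\item If two charts satisfy $\ve=o(r^{-\tau_k})$ and $|Rm|=O(r^{-2-\tau_k})$, then their functions $m_I^k(r)$ differ by $o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{pohX} and the divergence theorem.

For (ii), let $x,y$ be the charts and $Y=y^i\p/\p y^i$. Both $|x|$ and $|y|$ are asymptotic to the distance from a fixed point, so $|y|/|x|\to1$. Moreover $|Y|=O(r)$ and $\nabla Y-\mathrm{Id}=o(r^{-\tau_k})$. Apply \eqref{defect} in the chart $x$ with $Z=Y$. The right side is $o(1)$, so in this chart
\[
m_{GBC}(r)=-\kappa\int_{\{|x|=r\}}\E(Y,\nu)\,dS^g+o(1).
\]
By \eqref{poh}, $\Div(\E Y)=-\frac p2L_k+o(r^{-n})$. The region between $\{|x|=r\}$ and $\{|y|=r\}$ lies in $\{r/2\le|x|\le2r\}$. We may therefore replace the first hypersurface by the second at the cost of $o(1)$. Theorem \ref{thmA} completes the proof.
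\end{proof}

\section{The case $k=1$ at the critical order}

In this section we prove Theorem \ref{thmC}(i). Put $\tau=\frac{n-2}2$, so that $n=2\tau+2$. Only the end matters, so we may assume that $M=\R^n$. Let $R$ be the scalar curvature and $G=\E^{(1)}$ the Einstein tensor. A dot denotes linearization at $\delta$. Thus $Rm=\dot{Rm}(\sigma)+O(r^{-n})$.

Let $h$ be the Newtonian potential solving $\Delta h=-2\dot{Ric}(\sigma)$, and let $H=\tr_\delta h$. The right side is $O(r^{-2-\tau})$ with $0<\tau<n-2$, so $h=O(r^{-\tau})$. By interior estimates, the tensors $r^\tau h(r\,\cdot)$ are bounded in $C^{1,1/2}(\{\frac12\le|x|\le2\})$. Hence
\[
\zeta(r):=r^{1+\tau}\sup_{S_r}|\p h|
\]
is bounded. If $\p h\in L^2$, the gradients of the rescaled tensors tend to zero in $L^2$ of the annulus. They then tend to zero uniformly, so $\zeta(r)\to0$.

\begin{lem}\label{gauge}
We have $\dot{Rm}(\sigma)=\dot{Rm}(h)$ and $\dot{Ric}(h)=-\frac12\Delta h$. Moreover
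\[
X(\sigma_{ij}-h_{ij})=\p_i\eta_j+\p_j\eta_i
\]
for a vector field $\eta$ with $\p\eta=O(r^{-\tau})$.
\end{lem}

\begin{proof}
By the linearized Bianchi identity, $\Div h-\frac12dH$ is harmonic. It tends to zero, so it vanishes. Hence $\dot{Ric}(h)=-\frac12\Delta h=\dot{Ric}(\sigma)$.

Put $\gamma=\sigma-h$. Since $\dot{Ric}(\gamma)=0$, the second Bianchi identity shows that $\dot{Rm}(\gamma)$ is harmonic. Its value at any point is its average against a radial bump function of radius $\rho$. Two integrations by parts bound this average by $C\rho^{-2}\sup|\gamma|$. So $\dot{Rm}(\gamma)=0$, and therefore $\gamma_{ij}=\p_i\xi_j+\p_j\xi_i$ for some $\xi$ on $\R^n$. Take $\eta_j=X\xi_j-\xi_j$. Then
\[
\p_i\eta_j=x^l\p_l\p_i\xi_j=\tfrac12x^l(\p_l\gamma_{ij}+\p_i\gamma_{lj}-\p_j\gamma_{li}),
\]
which gives both assertions about $\eta$.
\end{proof}

The linearized curvature forms are exact: $\dot\Omega^{AB}=d\dot\omega^{AB}$ with $|\dot\omega|\le C|\p h|$. By Stokes' theorem, for $(n-3)$-forms $\alpha_{AB}$ on $S_r$,
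\begin{equation}\label{stokes}
|d\alpha_{AB}|=O(r^{-\tau})\quad\Longrightarrow\quad\int_{S_r}\alpha_{AB}\wedge\dot\Omega^{AB}=O(\zeta(r)).
\end{equation}
Combining this with the linearization of \eqref{brE} gives, for a vector field $Z$,
\begin{equation}\label{stokesZ}
\p Z=O(r^{-\tau})\quad\Longrightarrow\quad\int_{S_r}\dot G(h)(Z,\nu^\delta)\,dS^\delta=O(\zeta(r)).
\end{equation}

\begin{lem}\label{energy}
There is a function $A(r)$ with a finite limit at infinity such that
\begin{align}
m_1^C(r)&=m_I^1(r)+O(\zeta(r))+o(1),\label{k1a}\\
m_I^1(r)&=A(r)+\frac{(n-2)\kappa}8\int_{B_r}|\p h|^2dx+O(\zeta(r)).\label{k1b}
\end{align}
\end{lem}

\begin{proof}
In coordinates, the integrand of \eqref{CI} is $\alpha_{AB}\wedge\Omega^{AB}$. The coefficients of $r^{-1}\alpha_{AB}$ are smooth functions of $x/r,\sigma,r\p\sigma$ which vanish when $\sigma=\p\sigma=0$. Thus $|\alpha|+r|d\alpha|=O(r^{1-\tau})$. Replacing $\Omega$ by $\dot\Omega$ changes the integral by $O(r^{-\tau})$. Now \eqref{k1a} follows from \eqref{stokes}.

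Since $R$ and $r^{-n-\tau}$ are integrable at infinity, \eqref{pohX} gives
\[
m_I^1(r)=A_1(r)-\frac\kappa2\int_{B_r}\dot G(h)_{ij}\,X\sigma_{ij}\,dx,
\]
where $A_1(r)$ converges. The tensor $\dot G(h)$ is divergence-free. By Lemma \ref{gauge} and \eqref{stokesZ}, we may replace $X\sigma$ by $Xh$ with an error $O(\zeta(r))$. Next,
\[
\dot G(h)_{ij}\,Xh_{ij}=-\tfrac12\Delta h_{ij}\,Xh_{ij}+\tfrac14\Delta H\,XH .
\]
We apply Rellich's identity
\[
\int_{B_r}\Delta f\,Xf=\frac{n-2}2\int_{B_r}|\p f|^2+r\int_{S_r}\Big((\p_rf)^2-\frac12|\p f|^2\Big)
\]
to $f=h_{ij}$ and $f=H$. The boundary terms are $O(\zeta(r)^2)$, and we obtain
\[
m_I^1(r)=A_1(r)+\frac{(n-2)\kappa}8\int_{B_r}\Big(|\p h|^2-\frac12|\p H|^2\Big)dx+O(\zeta(r)).
\]
Finally, $\Delta H=-2R+O(r^{-n})$ and $H=O(r^{-\tau})$, so $H\Delta H$ is integrable. Also $\int_{S_r}H\p_rH=O(1)$. Hence $\p H\in L^2$, and \eqref{k1b} follows.
\end{proof}

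\begin{proof}[Proof of Theorem \ref{thmC}(i)]
If $\p h\notin L^2$, Lemma \ref{energy} shows that both masses are $+\infty$. If $\p h\in L^2$, then $\zeta(r)\to0$, and they are finite and equal.

For the invariance, it suffices to show that if $m_I^1$ is finite in the chart $x$, then it has the same value in any other chart $y$ of order $\tau$. Let $Y=y^i\p/\p y^i$ and $Z=Y-X$. As before $|y|/|x|\to1$, so $|Z|=O(r)$ and $\nabla Z=O(r^{-\tau})$. In the chart $x$ this gives $\p Z=O(r^{-\tau})$, and hence $Z=o(r)$. Since $G=\dot G(h)+O(r^{-n})$ and $\zeta(r)\to0$, \eqref{stokesZ} yields $\int_{S_r}G(Z,\nu)\,dS^g\to0$. The region between $\{|x|=r\}$ and $\{|y|=r\}$ has volume $o(r^n)$, and there $\Div(GY)=-\frac{n-2}2R+O(r^{-n})$. So the fluxes of $GY$ through these two hypersurfaces differ by $o(1)$.
\end{proof}

\section{Metrics with vanishing Gauss-Bonnet-Chern curvature}

Write $x=(z,t)\in\R^\ell\times\R^q=\R^n$ and consider
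\begin{equation}\label{warp}
g=|dz|^2+\sum_{a=1}^qN_a(z,t)^2\,dt_a^2,\qquad N_a>0 .
\end{equation}
In this section the indices $i,j$ refer to $z$ and are called horizontal. The indices $a,b$ refer to $t$, are called vertical, and are not summed. For functions $u_1,\dots,u_q$ put
\[
\cS_{ij}(u_1,\dots,u_q)=\delta^{i\,i_1\cdots i_q}_{j\,j_1\cdots j_q}\,\p_{i_1}\p_{j_1}u_1\cdots\p_{i_q}\p_{j_q}u_q .
\]
This tensor is symmetric and satisfies $\p_i\cS_{ij}=0$. Its radial component involves only the restrictions of the Hessians to the tangent spaces of the spheres $|z|=\rho$.

\begin{lem}\label{warplem}
Use the coframe $\theta^i=dz^i$, $\theta^a=N_adt_a$.
\begin{enumerate}[\rm(i)]
\item The connection forms are linear combinations of the $dt_a$.
\item Every product of $q+1$ curvature forms with distinct indices vanishes.
\item A product of $q$ curvature forms with distinct indices vanishes unless each factor has exactly one vertical index, and
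\[
\bigwedge_{a=1}^q\Omega^{a\,i_a}=\bigwedge_{a=1}^q\big(d(\p_{i_a}N_a)\wedge dt_a\big).
\]
\item The tensor $\E^{(q)}$ has only horizontal components, and
\[
\E^{(q)}_{ij}=\frac{(-1)^{q+1}2^{q-1}q!}{N_1\cdots N_q}\,\cS_{ij}(N_1,\dots,N_q).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first structure equation is solved by
\[
\omega^i{}_j=0,\qquad\omega^a{}_i=\p_iN_a\,dt_a,\qquad\omega^a{}_b=\frac{\p_{t_b}N_a}{N_b}\,dt_a-\frac{\p_{t_a}N_b}{N_a}\,dt_b .
\]
This proves (i). It follows that $\Omega^{ij}=\sum_a\omega^i{}_a\wedge\omega^a{}_j=0$, and that $\Omega^{ai}=d(\p_iN_a)\wedge dt_a$ modulo terms quadratic in $dt$.

A nonzero product therefore needs a vertical index in each factor. There are only $q$ vertical indices, which proves (ii) and the first claim of (iii). In a product of $q$ forms $\Omega^{ai}$, every factor contains some $dt$. So the terms quadratic in $dt$ drop out, and (iii) follows.

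By (iii), all vertical indices are used up by the curvature factors in $\E^{(q)}$. Only the components ${R_{aj}}^{ai}=-\p_i\p_jN_a/N_a$ contribute. There are $q!$ ways to assign the vertical indices to the factors, and four orderings of the indices in each factor. This gives (iv).
\end{proof}

For $q=k-1$ we obtain $L_k=0$, $\E^{(k)}=0$ and $\Phi_k=0$, whatever the $N_a$ are. Such metrics are $k$-flat in the sense of Kastor \cite{K}. For $q=k$, the equation $L_k=0$ becomes $\tr\cS(N_1,\dots,N_k)=0$, in which $t$ is only a parameter. For $k\ge2$ it has nontrivial solutions with compact support.

\begin{lem}\label{bump}
Let $k\ge2$ and $\ell\ge k+1$. There are $u_1,\dots,u_k\in C_c^\infty(\R^\ell)$ such that $\cS=\cS(u_1,\dots,u_k)$ satisfies $\tr\cS\equiv0$ and $\cS_{ij}z^iz^j\not\equiv0$.
\end{lem}

\begin{proof}
Put $\mu=\frac{2\ell}{\ell-1}>1$ and $f(s)=\int_0^s(1-y^2)^2dy$. Define
\[
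F(s)=\frac1{f'(s)}\exp\Big(-\mu(\mu-1)\int_0^s\frac f{f'}\Big)\quad\text{for }|s|<1,
\]
and $F(s)=0$ for $|s|\ge1$. As $|s|\to1$, the integral grows like a positive multiple of $(1-|s|)^{-1}$. Also $(\log F)'$ is rational on $(-1,1)$. Hence every positive power of $F$ is smooth on $\R$. By construction,
\begin{equation}\label{ode1}
(Ff')'+\mu(\mu-1)Ff=0 .
\end{equation}

Let $w(\rho)=\rho^{1-2\mu}F(\log\rho)$. Choose $v\in C_c^\infty(0,\infty)$ equal to $\rho^\mu f(\log\rho)$ for $|\log\rho|\le1$. Direct substitution shows that $(wv')'-\mu w'v/\rho$ is $\rho^{-\mu-1}$ times the left side of \eqref{ode1}. So
\begin{equation}\label{ode2}
(wv')'=\mu\,w'v/\rho .
\end{equation}
With $\rho=|z|$ and $Y=z_1z_2/\rho^2$, set
\[
u_1=\dots=u_{k-1}=u:=-\int_\rho^\infty\big(y^{k-\ell}w(y)\big)^{\frac1{k-1}}dy,\qquad u_k=v(\rho)Y .
\]
The function $u$ is constant near $0$ and vanishes for large $\rho$. Thus all $u_a$ lie in $C_c^\infty(\R^\ell)$.

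Let $\mathcal T=\cS(u,\dots,u)$, with $k-1$ arguments. Then $\tr\cS=(\ell-k)\mathcal T_{ij}\p_i\p_ju_k$. The tensor $\mathcal T$ is rotationally symmetric. Its radial eigenvalue is $c\,(u'/\rho)^{k-1}=c\,\rho^{1-\ell}w$ for a constant $c>0$. Since $\mathcal T$ is divergence-free, its tangential eigenvalue is $c\,\rho^{2-\ell}w'/(\ell-1)$. On the unit sphere $\Delta Y=-2\ell Y$. Therefore, by \eqref{ode2},
\[
\mathcal T_{ij}\p_i\p_ju_k=\Div(\mathcal T\nabla u_k)=c\,\rho^{1-\ell}\big((wv')'-\mu w'v/\rho\big)Y=0 .
\]

Finally, $\cS(\p_\rho,\p_\rho)$ is a positive multiple of $(u'/\rho)^{k-1}$ times the tangential trace of the Hessian of $u_k$. For $|\log\rho|<1$ we have $u'>0$, and this trace is
\[
(\ell-1)\big(v'/\rho-\mu v/\rho^2\big)Y=(\ell-1)\rho^{\mu-2}f'(\log\rho)\,Y\not\equiv0.\qedhere
\]
\end{proof}

\begin{rema}
Take $q=1$ and $0\ne N_1-1\in C_c^\infty(\R^n)$ in \eqref{warp}. The metric is not flat, it is Euclidean outside a compact set, and $L_k\equiv0$ for all $k\ge2$. So for $k\ge2$ the rigidity assertion of the positive mass conjecture for $m_{GBC}$, as stated in \cite[Conjecture 2.5]{dSG}, is false. This says nothing about the conjectured sign of the mass.
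\end{rema}

\section{Optimality of the decay conditions}

Let $0<\tau\le\beta$. Each metric $g$ below lives on $\R^n$ and is AF of order $\beta$ in the standard chart. Let $\xi$ be a smooth vector field on $\R^n\setminus\{0\}$ whose components are homogeneous of degree $1-\tau$. Then $\psi(x)=x+\xi(x)$ is a diffeomorphism near infinity, and $\psi^*g$ is AF of order $\tau$. We refer to $\psi^{-1}$ as the chart defined by $\xi$. In the standard coordinates, its coordinate spheres are $\psi(S_r)$, and its radial field is
\begin{equation}\label{push}
(\psi_*X)_{\psi(x)}=\psi(x)-\tau\xi(x).
\end{equation}

\begin{prop}\label{exA}
Suppose that $2\tau+(k-1)\beta=p$. There is a complete metric on $\R^n$, AF of order $\beta$ and with $L_k\equiv0$, such that $m_I^k=m_k^C=0$ in every chart. In the chart defined by $\lambda r^{-\tau}x$, $\lambda\in\R$, the mass $m_{GBC}$ exists and is a polynomial of degree two in $\lambda$.
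\end{prop}

\begin{proof}
Take \eqref{warp} with $q=k-1$ and $N_a=1+(1+r^2)^{-\beta/2}$. For $k=1$ this is the Euclidean metric. By Lemma \ref{warplem}(ii), $L_k$, $\E$ and $\Phi_k$ vanish. So $m_I^k(r)=m_k^C(r)=0$ in every chart, and $\kappa^{-1}m_{GBC}(r)$ is the right side of \eqref{defect} with $Z=X$.

From now on all indices run from $1$ to $n$. Let $\xi=r^{-\tau}x$ and $\psi=x+\lambda\xi$. For the metric $\psi^*g$ we have
\begin{align*}
T&=T_0+o(r^{-(k-1)(\beta+2)}),\\
\Gamma^c_{ab}&=\lambda\,\p_a\p_b\xi^c+(\Gamma_0)^c_{ab}+o(r^{-1-\tau}),\\
\sqrt{\det\psi^*g}-1&=\lambda\Div\xi+D_0+o(r^{-\tau}).
\end{align*}
Here $T_0,\Gamma_0,D_0$ do not depend on $\lambda$, and are homogeneous of degrees $-(k-1)(\beta+2)$, $-1-\tau$ and $-\tau$. The last two vanish if $\beta>\tau$. Recall that $U^i=P^{ib}{}_{cd}{\Gamma_b}^{cd}$. By the hypothesis on $\tau$ and $\beta$, the leading parts of the integrands on the right of \eqref{defect} are homogeneous of degree $1-n$. So $m_{GBC}$ exists and is a polynomial in $\lambda$ of degree at most two.

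We compute the coefficient of $\lambda^2$. Since $\xi$ is a gradient, $\p_b\p_d\xi^c$ is symmetric in $c,d$. Hence neither $U$ nor the first term of $Q(X)$ contributes, and the coefficient is
\[
2\kappa\int_{S_1}(T_0)^{iab}_{jcd}\,x^ix^j\,\p_a\p_e\xi^c\,\p_b\p_d\xi^e\,dS^\delta .
\]
By the skew-symmetry of $T_0$, only directions $a,b,c,d$ tangent to $S_1$ occur. For these, $\p_a\p_e\xi^c=-\tau\delta_{ac}x^e$ and $\p_b\p_d\xi^e=-\tau\delta_{bd}x^e$. By \eqref{T}, the coefficient equals
\[
-\kappa\,p(p+1)\,\tau^2\int_{S_1}\E_0^{(k-1)}(x,x)\,dS^\delta,
\]
where $\E_0^{(k-1)}$ is the leading part of $\E^{(k-1)}$. The Hessian of $r^{-\beta}$ in $z$, restricted to the tangent spaces of the spheres $|z|=\rho$, is $-\beta r^{-\beta-2}$ times the identity. By Lemma \ref{warplem}(iv), $\E_0^{(k-1)}(x,x)$ is therefore a nonzero constant multiple of $|z|^2$ on $S_1$. So the coefficient is not zero.
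\end{proof}

\begin{prop}\label{exB}
Suppose that $k\ge2$ and $\tau+k\beta=p$. There is a complete metric on $\R^n$, AF of order $\beta$ and with $L_k\equiv0$, such that every pair of real numbers equals $(m_I^k,m_k^C)$ in the chart defined by some $\xi$.
\end{prop}

\begin{proof}
Take \eqref{warp} with $q=k$ and $\ell=n-k\ge k+1$. With $u_a$ from Lemma \ref{bump}, set
\[
N_a=1+\chi(|t|)\,|t|^{-\beta}u_a(z/|t|).
\]
The cut-off function $\chi$ equals $1$ near infinity, and vanishes on an interval $[0,R]$ so long that $N_a\ge\frac12$. The $u_a$ have compact support. Hence, outside a compact set, $N_a-1$ is smooth and homogeneous of degree $-\beta$.

By Lemmas \ref{warplem}(iv) and \ref{bump}, $\tr\E=0$, so $L_k\equiv0$. The tensor $\E$ is horizontal, whereas only vertical components of $g$ are nonconstant. By \eqref{pohX},
\begin{equation}\label{divfree}
\Div(\E X)=0\quad\text{on }\R^n .
\end{equation}

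The leading part $\E_0$ of $\E$ is a nonzero multiple of $\cS(N_1,\dots,N_k)$ near infinity. It is homogeneous of degree $-k(\beta+2)=\tau-n$. The field $V=\E_0X$ has degree $1+\tau-n$, and its Euclidean divergence vanishes because $\p_i\cS_{ij}=0$ and $\tr\cS=0$. On $S_1$, write $V=V_r\,x+V^\top$ with $V^\top$ tangential. Then
\begin{equation}\label{divS}
\Div_{S_1}V^\top=-\tau V_r .
\end{equation}
By Lemma \ref{bump}, $V_r\not\equiv0$. Hence also $V^\top\not\equiv0$.

Now pass to the chart defined by $\xi$, and put $\Sigma_s=\psi(S_s)$. By \eqref{divfree}, $\E X$ has no flux through $\Sigma_s$. So \eqref{push} gives
\begin{equation}\label{mI}
m_I^k=\kappa\tau\int_{S_1}V\cdot\xi\,dS^\delta .
\end{equation}

To compute $m_k^C$, let $\nu$ be the unit normal of $\Sigma_s$ and write $Y=s\nu=X+W$. Put $\phi=\xi\cdot x/r$. The hypersurface $\Sigma_s$ is a level set of $|\psi^{-1}|=r-\phi+O(r^{1-2\tau})$, and this expansion may be differentiated. It follows that $|W|+r|dW|=O(r^{1-\tau})$ and
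\[
W=W_0-\phi\,\p_r-r\nabla^\top\phi+o(r^{1-\tau}).
\]
Here $\nabla^\top$ is the Euclidean gradient along the spheres. The term $W_0$ comes from $g-\delta$. It is homogeneous of degree $1-\tau$, independent of $\xi$, and zero if $\beta>\tau$.

By Lemma \ref{warplem}(iii), only the horizontal components of $Z$ and $\alpha$ enter $[Z,\alpha]$, and $\alpha$ matters only modulo the $dt_a$. By Lemma \ref{warplem}(i), $(\nabla Y)^i=dY^i$ modulo the $dt_a$. Therefore
\begin{align*}
[Y,\nabla Y]&=Y^{i_1}\,dY^{i_2}\wedge\cdots\wedge dY^{i_p}\wedge\Theta_{i_1\cdots i_p},\\
[Z,\theta]&=Z^{i_1}\,dz^{i_2}\wedge\cdots\wedge dz^{i_p}\wedge\Theta_{i_1\cdots i_p}.
\end{align*}
The $2k$-forms $\Theta_{i_1\cdots i_p}$ are skew in their indices and of size $O(r^{\tau-n})$. They are closed, again by Lemma \ref{warplem}(iii).

Insert $Y^i=z^i+W^i$. The terms of degree at least two in $W$ contribute $O(s^{-\tau})$ to the integral over $\Sigma_s$. By Stokes' theorem, each of the $p$ terms linear in $W$ has the same integral as $[W,\theta]$. Using \eqref{brE} and \eqref{divfree}, we obtain
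\[
m_k^C(s)=-p\kappa\int_{\Sigma_s}\E(W,\nu)\,dS^g+O(s^{-\tau}).
\]
Let $s\to\infty$ and use \eqref{divS}. With a constant $m_0$ independent of $\xi$,
\begin{equation}\label{mC}
\begin{split}
m_k^C&=m_0+p\kappa\int_{S_1}\big(\phi V_r+\nabla^\top\phi\cdot V^\top\big)dS^\delta\\
&=m_0+p\kappa(1+\tau)\int_{S_1}V_r\,(\xi\cdot x)\,dS^\delta .
\end{split}
\end{equation}
Choose $\xi=\lambda_1V_r\,x+\lambda_2V^\top$ on $S_1$. By \eqref{mC}, $\lambda_1$ prescribes $m_k^C$. By \eqref{mI}, $\lambda_2$ then prescribes $m_I^k$.
\end{proof}

\begin{prop}\label{exC}
Suppose that $k=1$, $\tau+\beta=n-2$ and $\tau<\beta$. There is a complete metric on $\R^n$, AF of order $\beta$ and with integrable scalar curvature, and a family of charts of order $\tau$ in which $m_1^C$ is finite and constant while $m_I^1$ takes every real value.
\end{prop}

\begin{proof}
Let $J=x_2\p_3-x_3\p_2$, $V=r^{-\beta-1}J$ and $h_{ij}=\delta_{1i}V_j+\delta_{1j}V_i$. Let $g$ be any metric equal to $\delta+h$ near infinity. We have $\tr h=0$, $\p_ih_{ij}=\p_1V_j$ and $\Div V=0$. So the linearized scalar curvature vanishes, and $R=O(r^{-2-2\beta})$. This is integrable because $2\beta>n-2$. By Theorem \ref{thmA} and Proposition \ref{inv}(i), $m_I^1$ and $m_1^C$ have a common finite value $m$ in the standard chart.

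The linearized Einstein tensor is given by
\[
2\dot G_{ij}=\p_1\p_iV_j+\p_1\p_jV_i-\Delta h_{ij}.
\]
Now $x\cdot V=0$, $\p_1V=-(\beta+1)x_1r^{-2}V$ and $\Delta V=(\beta+1)(\beta+1-n)r^{-2}V$. Hence
\[
2\dot GX=-(\beta+2)\p_1V-x_1\Delta V=(n+1)(\beta+1)\,x_1r^{-2}V .
\]

Let $\psi$ rotate the $(x_2,x_3)$-plane by the angle $\vartheta=\lambda x_1r^{-1-\tau}$, and use $\psi^{-1}$ as a chart. It has order $\tau$. It has the same function $r$ as the standard chart, so $m_1^C=m$. Since $\psi_*X=X-\tau\vartheta J$,
\[
m_I^1=m+\frac{\kappa\tau(n+1)(\beta+1)}2\,\lambda\int_{S_1}x_1^2\,|J|^2\,dS^\delta .
\]
This takes every real value as $\lambda$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (i) was proved in Section 5. Parts (ii) and (iii) are Propositions \ref{exB} and \ref{exA} with $\tau=\beta=\tau_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\tau+k\beta>p$. Then $m_I^k$ exists and is finite by Proposition \ref{inv}(i). By \eqref{rates}, applied with a slightly smaller $\tau$, it equals $m_k^C$. The inequality $2\tau+(k-1)\beta>p$ implies $\tau+k\beta>p$, because $\tau\le\beta$. In this case \eqref{rates} also gives $m_{GBC}=m_I^k$. The remaining case in which an equality is asserted is Theorem \ref{thmC}(i).

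For the converse, note that $\mathcal A(\tau,\beta)$ becomes smaller when $\tau$ or $\beta$ is increased. Suppose that $2\tau+(k-1)\beta\le p$. Increase the parameters, keeping $\tau\le\beta$, until equality holds. Proposition \ref{exA} then gives an example with $m_{GBC}\ne0=m_I^k=m_k^C$.

Suppose finally that $\tau+k\beta\le p$, and that we are not in the case $k=1$, $\tau=\beta=\frac{n-2}2$. Increase $\beta$ until $\tau+k\beta=p$. If $k=1$, we then have $\tau<\beta$. Proposition \ref{exB} or Proposition \ref{exC} gives an example with $m_I^k\ne m_k^C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A. Ashtekar and R. O. Hansen, \emph{A unified treatment of null and spatial infinity in general relativity. I}, J. Math. Phys. \textbf{19} (1978), 1542--1566.

\bibitem{Bar} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

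\bibitem{Chern} S.-S. Chern, \emph{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. \textbf{45} (1944), 747--752.

\bibitem{Ch1} P. T. Chru\'sciel, \emph{Boundary conditions at spatial infinity from a Hamiltonian point of view}, in: Topological Properties and Global Structure of Space-Time, Plenum, 1986; arXiv:1312.0254.

\bibitem{Ch2} P. T. Chru\'sciel, \emph{A remark on the positive-energy theorem}, Classical Quantum Gravity \textbf{3} (1986), L115--L121.

\bibitem{DS} V. I. Denisov and V. O. Solov'ev, \emph{The energy determined in general relativity on the basis of the traditional Hamiltonian approach does not have physical meaning}, Theoret. Math. Phys. \textbf{56} (1983), 832--841.

\bibitem{dSG} A. de Sousa and F. Gir\~ao, \emph{Mass from an extrinsic point of view}, SIGMA \textbf{21} (2025), 018; arXiv:2403.06782.

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, \emph{A new mass for asymptotically flat manifolds}, Adv. Math. \textbf{266} (2014), 84--119.

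\bibitem{H} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{17} (2016), 3605--3617.

\bibitem{H2} M. Herzlich, \emph{The Gauss-Bonnet-Chern center of mass for asymptotically flat manifolds}, Comm. Anal. Geom. \textbf{32} (2024); arXiv:2007.07564.

\bibitem{K} D. Kastor, \emph{Conformal tensors via Lovelock gravity}, arXiv:1306.4637.

\bibitem{LN} Y. Y. Li and L. Nguyen, \emph{A generalized mass involving higher order symmetric functions of the curvature tensor}, Ann. Henri Poincar\'e \textbf{14} (2013), 1733--1746.

\bibitem{Lo} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971), 498--501.

\bibitem{LM} S. Lundgren and B. Meco, \emph{A generalization of the ADM mass for asymptotically Euclidean manifolds of weak regularity}, arXiv:2506.02670.

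\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. \textbf{144} (2016), 753--761.

\bibitem{OM} N. \'O Murchadha, \emph{Total energy momentum in general relativity}, J. Math. Phys. \textbf{27} (1986), 2111--2128.

\bibitem{WW} G. Wang and J. Wu, \emph{Chern's magic form and the Gauss-Bonnet-Chern mass}, Math. Z. \textbf{287} (2017); arXiv:1510.03036.

\end{thebibliography}

\end{document}
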